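\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\cT}{\mathscr{T}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bT}{\overline{\mathscr{T}}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\nv}{\mathsf{v}}
\newcommand{\nee}{\mathsf{e}}
\newcommand{\nt}{\mathsf{t}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\modf}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dual}{D}

\setlist[enumerate]{label={\rm(\roman*)},itemsep=4pt}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
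\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Higher cluster categories of closed surfaces]{Higher cluster categories of closed surfaces and non-transitivity of mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$(d+2)$-angulated category, $d$-representation finite algebra, higher homological algebra, maximal $\tau_d$-rigid pair, mutation, triangulated surface}

\subjclass[2020]{16G10, 16G20, 18G80}

\begin{abstract}
Oppermann and Thomas attached a $2d$-Calabi--Yau $(d+2)$-angulated category to each $d$-representation finite algebra. In type $A$, its cluster tilting objects are the triangulations of a cyclic polytope, and they are all related by mutation.

\medskip
\noindent
We construct $4$-Calabi--Yau $4$-angulated categories from closed oriented surfaces of every genus. They do not come from $2$-representation finite algebras, and their cluster tilting objects are dissections of the surface into triangles and pentagons. We also show that mutation is not transitive in higher cluster theory, even in finite type. This happens for $d=2$ on the torus, and for every $d \geqslant 4$ in a category of Oppermann and Thomas.
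\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Cluster theory and $\tau$-tilting theory are built around {\em mutation}. Each indecomposable summand of a support $\tau$-tilting pair can be exchanged, and if there are only finitely many such pairs, then any two are related by a sequence of exchanges, see \cite[thm.\ 2.18 and cor.\ 2.38]{AIR}. The theory has two main sources of examples: hereditary algebras, and triangulated surfaces as in \cite{FST} and \cite{LF}.

Oppermann and Thomas \cite{OT} found the higher analogue of the first source, namely the $(d+2)$-angulated cluster category $\cO_\Lambda$ of a $d$-representation finite algebra $\Lambda$. Jacobsen and J\o rgensen \cite{JJ} worked with arbitrary categories having the formal properties of $\cO_\Lambda$. They introduced maximal $\tau_d$-rigid pairs, and asked whether the $\tau$-tilting theory of \cite{AIR} has a higher analogue in this setting. Higher versions of the correspondences in \cite{AIR} have since been studied in \cite{AHJKPT}, \cite{MM}, \cite{RV}, and \cite{ZZ}.

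Two basic questions are addressed here. Are there higher cluster categories of a different nature from the $\cO_\Lambda$? And is mutation transitive in finite type? We show that closed surfaces give a positive answer to the first question, and that the answer to the second is negative.

Let $k$ be an algebraically closed field and $\cT$ a $k$-linear $\Hom$-finite $(d+2)$-angulated category in the sense of \cite{GKO}, with split idempotents and $d$-suspension $\Sigma^d$. Write $\Ext^d_\cT(X,Y)=\cT(X,\Sigma^dY)$, and call $T$ {\em $d$-rigid} when $\Ext^d_\cT(T,T)=0$.

\begin{Definition}[{\cite[def.\ 5.3]{OT}}]
A $d$-rigid object $T$ is {\em cluster tilting} if each $N\in\cT$ occurs in a $(d+2)$-angle
\[
  T_d\rightarrow\cdots\rightarrow T_0\rightarrow N\rightarrow\Sigma^dT_d
\]
with $T_0,\ldots,T_d\in\add T$.
\end{Definition}

We call $\cT$ a {\em higher cluster category} if it is $2d$-Calabi--Yau and has a cluster tilting object. It is {\em of finite type} if it has finitely many indecomposable objects up to isomorphism.

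{\bf Closed surfaces. } Let $\Delta$ be a simplicial triangulation of a closed connected oriented surface, such that each vertex $v$ has valency $n_v\geqslant4$. If $G$ is a set of edges, then a {\em corner of $G$ at $v$} is the sector from an edge $e\in G$ at $v$ to the next edge $e'\in G$ in the anticlockwise direction around $v$. The case $e'=e$ is allowed. The {\em width} of a corner is the number of triangle corners it contains.

\begin{Definition}
A {\em grading} of $\Delta$ gives each corner of each triangle a degree in $\BZ/3$, so that the degrees add up to $1$ in each triangle and around each vertex. Degrees of wider corners are defined by addition.
\end{Definition}

\begin{Definition}
\label{def:dissection}
A {\em pentagon} consists of three consecutive triangles around a vertex. A {\em dissection} of $\Delta$ is a partition of the triangles into pentagons and single triangles, with one corner of each single triangle {\em marked}, such that there is exactly one marked corner at each vertex.

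Let $G$ be the set of sides of the pentagons and single triangles. If $\Delta$ is graded, then a {\em labelling} of the dissection is a map $h:G\rightarrow\BZ/3$ such that each corner of $G$, say from $e$ to $e'$, has degree $h(e')-h(e)+1$ if it is marked and $h(e')-h(e)$ if it is not.
\end{Definition}

The first main result reads as follows.

{\bf Theorem A. }
{\em
Let $\Delta$ be a graded triangulation with $\nv$ vertices of a surface with Euler characteristic $\chi$.
\begin{enumerate}
\item There is a $4$-Calabi--Yau $4$-angulated category $\cT_\Delta$ whose indecomposable objects are the pairs $(e,i)$, where $e$ is an edge and $i\in\BZ/3$. They are all $2$-rigid.

\item A basic $2$-rigid object $T$ has at most $(7\nv-5\chi)/3$ indecomposable summands, and the following are equivalent.
\begin{itemize}
\item[\rm(a)] $T$ is cluster tilting.
\item[\rm(b)] $T\cong\bigoplus_{e\in G}(e,h(e))$ for a labelled dissection of $\Delta$.
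\item[\rm(c)] $T$ has $(7\nv-5\chi)/3$ indecomposable summands.
\end{itemize}

\item The $4$-angulated category $\cT_\Delta$ is not equivalent to $\cO_\Lambda$ for any $2$-representation finite algebra $\Lambda$.

\item Each closed connected oriented surface has a graded triangulation $\Delta$ for which $\cT_\Delta$ is a higher cluster category.
\end{enumerate}
}

The category $\cT_\Delta$ consists of the graded projective modules over the Jacobian algebra of Labardini-Fragoso \cite{LF}. The symmetry and periodicity of this algebra are due to Ladkani \cite{Lad}, Valdivieso-D\'iaz \cite{Val}, and Erdmann and Skowro\'nski \cite{ES}, and part (i) follows quickly from their work. The substance of the theorem is part (ii). Dissections extend the cuts used by Herschend and Iyama \cite{HI2} to produce $2$-representation finite algebras. A cut would be a dissection without pentagons, and $\Delta$ has too many triangles to admit one.

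{\bf Mutation. } Two basic cluster tilting objects are related by a {\em mutation} if one is obtained from the other by exchanging a single indecomposable summand. For $d\geqslant2$, it is known from \cite{OT} that some summands cannot be exchanged. Nevertheless, mutation is transitive in type $A$. There it corresponds to bistellar flips of triangulations of a cyclic polytope by \cite{OT}, and the flip graph is connected by Rambau's theorem \cite{Ram}.

The second main result says that this does not persist.

{\bf Theorem B. }
{\em
\begin{enumerate}
\item Let $d\geqslant4$ and $\operatorname{char}k\neq2$. There is a $d$-representation finite algebra $\Lambda$ such that the cluster tilting objects $\Lambda$ and $\Sigma^d\Lambda$ of $\cO_\Lambda$ are not related by a sequence of mutations. This remains true if each step may exchange up to $2^{\lfloor d/4\rfloor}-1$ summands for equally many new ones.

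\item Let $d=2$. There is a higher cluster category of finite type with a non-zero basic cluster tilting object which has no mutations at all.
\end{enumerate}
}

Let $T$ be cluster tilting with endomorphism algebra $\Gamma$. The bijection of \cite[thm.\ B]{JJ} respects direct sums, and it sends $T$ and $\Sigma^dT$ to the maximal $\tau_d$-rigid pairs $(\Gamma,0)$ and $(0,\Gamma)$. Hence these two pairs need not be related by mutations, even when there are only finitely many basic $\tau_d$-rigid pairs. So \cite[cor.\ 2.38]{AIR} has no direct higher analogue. We do not settle the case $d=3$, nor the case $d=2$ for categories of the form $\cO_\Lambda$.

Section \ref{sec:criterion} gives a criterion for being cluster tilting, and Section \ref{sec:category} constructs $\cT_\Delta$. Theorem A is proved in Section \ref{sec:A} and Theorem B(i) in Section \ref{sec:B}. The example in Section \ref{sec:example} proves Theorem B(ii).

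\begin{Setup}
The following conventions apply throughout.
\begin{description}[align=right,labelwidth=1.7cm]
\item[$\dual$] The functor $\Hom_k(-,k)$.
\item[$|T|$] The number of non-isomorphic indecomposable summands of $T$.
\item[$X\in T$] The indecomposable object $X$ is a summand of $T$.
\item[$\bT$] The quotient of $\cT$ by the morphisms factoring through $\add T$, where $T$ is the $d$-rigid object under discussion.
\item[$\nv,\nee,\nt$] The numbers of vertices, edges, and triangles of $\Delta$.
\item[$fg$] The composition of first $f$, then $g$.
\end{description}
\end{Setup}

\section{A criterion for cluster tilting}
\label{sec:criterion}

In this section $\cT$ is $2d$-Calabi--Yau and of finite type. Following \cite{JJ}, call $T$ {\em $d$-self-perpendicular} if $\add T=\{\,Y\mid\Ext^d_\cT(T,Y)=0\,\}$. By \cite[thm.\ 1.1]{JJ}, cluster tilting objects have this property, and if all indecomposable objects are $d$-rigid, then it is equivalent to being maximal $d$-rigid. We identify what else is needed to be cluster tilting. The condition is of the kind studied for idempotent ideals in \cite{APT}.

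Let $Y$ be indecomposable. The simple top $L^Y$ of the functor $\cT(Y,-)$ has a minimal projective resolution $\cT(E^\bullet,-)$, given by a complex
\[
  Y=E^0\rightarrow E^1\rightarrow E^2\rightarrow\cdots
\]
in $\cT$. Given a $d$-rigid object $T$ and an object $N$, let $H_i(Y,N)$ be the homology of $\bT(E^\bullet,N)$ at $\bT(E^i,N)$. Thus
\[
  H_i(Y,N)=\Tor_i^{\cT}\big(\bT(-,N),L^Y\big).
\]
Its dimension is the multiplicity of $\cT(-,Y)$ in term number $i$ of the minimal projective resolution of the $\cT$-module $\bT(-,N)$.

\begin{Proposition}
\label{pro:criterion}
A $d$-rigid object $T$ is cluster tilting if and only if it is $d$-self-perpendicular and $H_i(Y,N)=0$ for $2\leqslant i\leqslant d$ and all indecomposable $Y,N$ with $Y\notin T$. In this case, $H_{d+1}(Y,N)=0$ for all such $Y,N$ as well.
\end{Proposition}

\begin{proof}
Let $T$ be cluster tilting and pick a $(d+2)$-angle $T_d\rightarrow\cdots\rightarrow T_0\rightarrow N\rightarrow\Sigma^dT_d$ with $T_i\in\add T$. Since $\cT(T,\Sigma^dT_d)=0$, the morphism $T_0\rightarrow N$ is a right $\add T$-approximation. By \cite[prop.\ 2.5(a)]{GKO} we get an exact sequence
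\[
  \cT(-,T_d)\rightarrow\cdots\rightarrow\cT(-,T_0)\rightarrow\cT(-,N)\rightarrow\bT(-,N)\rightarrow0.
\]
Hence $H_i(Y,N)=0$ for $1\leqslant i\leqslant d+1$ and $Y\notin T$.

Conversely, assume the conditions hold and let $N\notin T$ be indecomposable. Complete a minimal right $\add T$-approximation $Z_0\rightarrow N$ to a $(d+2)$-angle
\[
  Z_d\rightarrow\cdots\rightarrow Z_0\rightarrow N\rightarrow\Sigma^dZ_d.
\]
After removing trivial summands, $Z_{j+1}\rightarrow Z_j$ is in the radical for $1\leqslant j\leqslant d-1$. Then $\cT(-,Z_j)$ is term number $j+1$ in the minimal projective resolution of $\bT(-,N)$ for $0\leqslant j\leqslant d-1$. So $Z_0,\ldots,Z_{d-1}\in\add T$. In the exact sequence
\[
  \cT(T,Z_0)\rightarrow\cT(T,N)\rightarrow\cT(T,\Sigma^dZ_d)\rightarrow\cT(T,\Sigma^dZ_{d-1}),
\]
the first map is surjective and the last term is zero. Thus $\Ext^d_\cT(T,Z_d)=0$, which gives $Z_d\in\add T$.
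\end{proof}

Note also that a cluster tilting object of $\cT$ is cluster tilting in $\cT^{\rm op}$. This is seen by rotating the $(d+2)$-angle which resolves $\Sigma^dN$.

\section{The category of a graded triangulation}
\label{sec:category}

Let $\Delta$ be a graded triangulation. Its quiver $Q$ has a vertex for each edge of $\Delta$, and an arrow $e\rightarrow e'$ for each triangle corner from $e$ to $e'$. Each triangle $t$ gives a cycle $c_t$ of length $3$, and each vertex $v$ gives a cycle $c_v$ of length $n_v$. Let $J$ be the complete Jacobian algebra of the potential
\[
  W=\sum_tc_t-\sum_vc_v.
\]
Since $W$ is homogeneous of degree $1$, the algebra $J$ is $\BZ/3$-graded. A path is said to go {\em around $v$} if all its arrows are corners at $v$.

\begin{Theorem}[{\cite{Lad}, \cite[sec.\ 5]{ES}}]
\label{thm:J}
The algebra $J$ has the following properties.
\begin{enumerate}
\item For an edge $e$, the two full turns from $e$ to $e$ around its end points are equal in $J$. Call this element $\omega_e$. A basis of $J$ consists of the trivial paths, the elements $\omega_e$, and the paths of lengths $1,\ldots,n_v-1$ around each vertex $v$.
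\item The product of two consecutive arrows $e\rightarrow e'\rightarrow e''$ of a triangle is the path of length $n_v-1$ from $e$ to $e''$ around their common end point $v$.
\item A path of length greater than $n_v$ around $v$ is zero. The product of two non-trivial paths around different vertices is zero unless both are arrows.
\item The linear form with value $1$ on each $\omega_e$ and $0$ on the other basis elements makes $J$ a symmetric algebra.
\end{enumerate}
\end{Theorem}

\begin{Definition}
Let $\cT_\Delta$ be the additive category with indecomposable objects $(e,i)$, for $e$ an edge and $i\in\BZ/3$, in which the morphisms $(e,i)\rightarrow(e',i')$ are the elements of $J$ of degree $i'-i$ from $e$ to $e'$. Let $S$ be its automorphism given by $S(e,i)=(e,i+1)$.
\end{Definition}

We use the following construction, which goes back to Amiot \cite{Ami} for $d=1$.

\begin{Theorem}[{\cite{Lin}, see also \cite{JM}}]
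\label{thm:Lin}
Let $B$ be a finite dimensional self-injective algebra with an exact sequence of bimodules $0\rightarrow I\rightarrow P_{d+1}\rightarrow\cdots\rightarrow P_0\rightarrow B\rightarrow0$, where the $P_i$ are finitely generated projective and $I$ is $B$ twisted by an automorphism. Then $\proj B$ is $(d+2)$-angulated with $\Sigma^{-d}=-\otimes_BI$.
\end{Theorem}

\begin{Proposition}
\label{pro:angulated}
The category $\cT_\Delta$ is $4$-angulated with $\Sigma^2=S^2=S^{-1}$, and it is $4$-Calabi--Yau.
\end{Proposition}

\begin{proof}
The potential gives the standard complex $P_3\rightarrow P_2\rightarrow P_1\rightarrow P_0$ of projective $J$-bimodules, see \cite[sec.\ 3]{HI2}. It is exact at $P_1$, it has cokernel $J$, and it is isomorphic to its own dual under $\Hom_{J^e}(-,J^e)$. It is graded, with $P_0$ generated in degree $0$ and $P_3$ in degree $1$.

Since $J^e$ is self-injective, duality shows that the complex is exact at $P_2$, and that the kernel of $P_3\rightarrow P_2$ is $\Hom_{J^e}(J,J^e)$ with degrees raised by $1$. As $J$ is symmetric, $\Hom_{J^e}(J,J^e)$ is isomorphic to $J$, with generator $\sum_jx_j\otimes x_j^*$ for dual bases $(x_j)$ and $(x_j^*)$. This generator has the same degree as the $\omega_e$, namely $1$. So there is an exact sequence of graded bimodules
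\begin{equation}
\label{equ:bimodule}
  0\rightarrow J(-2)\rightarrow P_3\rightarrow P_2\rightarrow P_1\rightarrow P_0\rightarrow J\rightarrow0.
\end{equation}
Now $\cT_\Delta$ is the category of projective modules over the $\BZ/3$-covering of $J$. Lifting \eqref{equ:bimodule} to the covering and applying Theorem \ref{thm:Lin} gives a $4$-angulation with $\Sigma^2=S^2$. By Theorem \ref{thm:J}(iv), the Serre functor is $S=S^4=\Sigma^4$.
\end{proof}

For the rest of this section and the next, $\cT=\cT_\Delta$. The objects on the edges at a vertex $v$, together with the arrows around $v$, form a cycle of length $3n_v$. We call it the {\em spiral} of $v$. Going $n_v$ steps along the spiral applies $S$, and so does going three steps along the arrows of a triangle.

By Theorem \ref{thm:J}, a product of two basis elements is a basis element or zero. So for any $T$, the morphisms factoring through $\add T$ are spanned by basis elements. We call these basis elements {\em dead}. The others form a basis for the morphisms of $\bT$. Listing the factorisations of a basis element gives the next lemma.

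\begin{Lemma}
\label{lem:dead}
A path $X\rightarrow X'$ of length less than $n_v$ around $v$ is dead if and only if one of the following holds.
\begin{enumerate}
\item One of its objects, end points included, is in $T$.
\item It has length $n_v-1$, and is the product of two consecutive arrows $X\rightarrow L\rightarrow X'$ of a triangle with $L\in T$. \qed
\end{enumerate}
\end{Lemma}

We now make $H_2$ and $H_3$ explicit. Let $Y$ be an indecomposable object on an edge with end points $v_1,v_2$, and let $\{i,j\}=\{1,2\}$. Write the full turn around $v_i$ as
\[
  Y\xrightarrow{\alpha_i}X_i\xrightarrow{q_i}Z_i\xrightarrow{\gamma_i}SY,
\]
where $\alpha_i,\gamma_i$ are arrows and $q_i$ has length $n_{v_i}-2\geqslant2$. The triangle containing $\alpha_i$ gives arrows
\[
  Y\xrightarrow{\alpha_i}X_i\xrightarrow{\beta_i}Z_j\xrightarrow{\gamma_j}SY,
\]
where $\beta_i$ goes around the third vertex $w_i$. We have $\alpha_i\beta_i=\alpha_jq_j$ and $\beta_i\gamma_j=q_i\gamma_i$. By \eqref{equ:bimodule}, the complex $E^\bullet$ of Section \ref{sec:criterion} begins
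\[
  Y\rightarrow X_1\oplus X_2\rightarrow Z_1\oplus Z_2\rightarrow SY\xrightarrow{\omega}S^2Y.
\]
So $H_2(Y,N)$ is the space of pairs of morphisms $\varphi_1:Z_1\rightarrow N$, $\varphi_2:Z_2\rightarrow N$ in $\bT$ with
\begin{equation}
\label{equ:cycle}
  q_1\varphi_1=\beta_1\varphi_2,\qquad q_2\varphi_2=\beta_2\varphi_1,
\end{equation}
modulo the {\em boundaries} $(\gamma_1\psi,\gamma_2\psi)$. Similarly, $H_3(Y,N)$ is the space of $\psi:SY\rightarrow N$ in $\bT$ with $\gamma_1\psi=\gamma_2\psi=0$, modulo multiples of $\omega$.

\section{Proof of Theorem A}
\label{sec:A}

\begin{Lemma}
\label{lem:rigid}
Indecomposable objects $X,X'$ satisfy $\Ext^2_\cT(X,X')\neq0$ if and only if they lie on the spiral of some vertex $v$ at cyclic distance at least $n_v$. An object $T$ is $2$-rigid if and only if, for each $v$, its summands on the spiral of $v$ lie among $n_v$ consecutive objects.
\end{Lemma}

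\begin{proof}
We have $\Ext^2_\cT(X,X')\cong\cT(SX,X')$. This is non-zero precisely when $X'$ is between $n_v$ and $2n_v$ steps after $X$ on some spiral, which gives the first claim. For the second, the condition is clearly sufficient. Conversely, let $T$ be $2$-rigid and put one of its summands on a spiral at position $0$. The others have positions strictly between $-n_v$ and $n_v$. The greatest and least positions differ by less than $2n_v$, hence by less than $n_v$.
\end{proof}

In particular, each indecomposable object is $2$-rigid. Together with Proposition \ref{pro:angulated}, this proves Theorem A(i).

Let $T$ be basic and $2$-rigid. By Lemma \ref{lem:rigid}, we can write $T=\bigoplus_{e\in G}(e,h(e))$ for a set of edges $G$ and a map $h:G\rightarrow\BZ/3$. At each vertex on $G$, the spiral has a first and a last summand of $T$. {\em Mark} the corner of $G$ from the last to the first. A path across a corner of $G$ which starts in $T$ then ends in $ST$ if the corner is marked, and in $T$ if it is not. In other words, $h$ satisfies the degree condition of Definition \ref{def:dissection}.

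A {\em face} is a connected component of the complement of the closed edges in $G$. Suppose that a face $f$ has $t_f$ triangles, $v_f$ interior vertices, and $m_f$ marked corners. Add up the degrees of all corners of its triangles. Each side of $f$ begins one corner of $f$ and ends one, so the values of $h$ cancel, and
\begin{equation}
\label{equ:congruence}
  t_f\equiv v_f+m_f\pmod3.
\end{equation}

\begin{Lemma}
\label{lem:count}
We have
\[
  |T|\leqslant\nee-\tfrac23(\nt-\nv)=\tfrac13(7\nv-5\chi),
\]
with equality if and only if $T$ comes from a labelled dissection. Each labelled dissection gives a $2$-self-perpendicular object.
\end{Lemma}

\begin{proof}
Write $t_f-v_f-m_f=3k_f$. Each vertex is either interior to a face or has exactly one mark, so $3\sum_fk_f=\nt-\nv$. Let $r_f$ be the number of edges interior to $f$. Since $f$ is connected, $r_f\geqslant t_f-1$.

If $k_f\geqslant1$, then $r_f\geqslant3k_f-1+v_f+m_f\geqslant2k_f$. Equality means $t_f=3$, $r_f=2$, and $v_f=m_f=0$, so that $f$ is a pentagon without marks. If $k_f\leqslant0$, then $r_f\geqslant0\geqslant2k_f$. Equality means that $f$ is a single triangle with one mark. As $|T|=\nee-\sum_fr_f$, we get the inequality and the case of equality. The two expressions for the bound agree because $\nee=3(\nv-\chi)$ and $\nt=2(\nv-\chi)$.

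A labelled dissection gives a $2$-rigid object by Lemma \ref{lem:rigid}. It attains the bound, so it is maximal $2$-rigid, hence $2$-self-perpendicular by \cite[thm.\ 1.1(ii)]{JJ}.
\end{proof}

Suppose that $T$ comes from a labelled dissection. Number the vertices of a pentagon so that its triangles are $012$, $023$, $034$ in anticlockwise order around $0$. Write $[01],[12],[23],[34],[04]$ for the summands of $T$ on its sides. Define $[02]$ and $[03]$ by the first line below. The paths across the five corners are
\begin{equation}
\label{equ:pentagon}
\begin{array}{ll}
  \text{around }0:\quad & [01]\rightarrow[02]\rightarrow[03]\rightarrow[04],\\[2pt]
  \text{around }1: & [12]\rightarrow[01],\\[2pt]
  \text{around }2: & [23]\rightarrow S^{-1}[02]\rightarrow[12],\\[2pt]
  \text{around }3: & [34]\rightarrow S[03]\rightarrow[23],\\[2pt]
  \text{around }4: & [04]\rightarrow[34].
\end{array}
\end{equation}
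Indeed, the corners are unmarked, and the triangles $012$ and $034$ give paths $[12]\rightarrow[01]\rightarrow[02]\rightarrow S[12]$ and $[03]\rightarrow[04]\rightarrow[34]\rightarrow S[03]$.

\begin{Lemma}
\label{lem:triple}
Let $T$ come from a labelled dissection. If $X\rightarrow L\rightarrow X'$ are consecutive arrows of a triangle with $L\in T$ and $X,X'\notin T$, then they are $S[03]\rightarrow[23]\rightarrow S^{-1}[02]$ in some pentagon.
\end{Lemma}

\begin{proof}
Neither arrow can be an unmarked corner of $G$. But each side of a single triangle adjoins an unmarked corner of width $1$ in that triangle, and the same holds for each side of a pentagon except $23$.
\end{proof}

\begin{Proposition}
\label{pro:sufficient}
If $T$ comes from a labelled dissection, then it is cluster tilting.
\end{Proposition}

\begin{proof}
By Proposition \ref{pro:criterion} and Lemma \ref{lem:count}, it is enough to show $H_2(Y,N)=0$ for indecomposable $Y,N$ with $Y\notin T$. Note that $\cT(ST,T)=0$, so no basis element starting in $ST$ is dead.

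The second syzygy of $\bT(-,N)$ is a subfunctor of $\cT(-,T_0)$ for some $T_0\in\add T$, so it vanishes on $ST$. This settles the case $Y\in ST$. Assume $Y\notin ST$, and let $(\varphi_1,\varphi_2)$ satisfy \eqref{equ:cycle}.

{\em Step 1: Each $\varphi_j$ factors through $\gamma_j$ in $\bT$.} By Theorem \ref{thm:J}, each basis element starting at $Z_j$ factors through $\gamma_j$, except for the paths of lengths $0,\ldots,n_{w_i}-2$ around $w_i$. Suppose that such a path $r$ is not dead and occurs in $\varphi_j$.

Consider the equation $q_i\varphi_i=\beta_i\varphi_j$. Since $q_i$ has length at least $2$, every morphism beginning with $q_i$ is a combination of non-trivial paths around $v_i$. This includes the morphisms beginning with $\beta_i\gamma_j=q_i\gamma_i$. The remaining terms of $\beta_i\varphi_j$ are distinct paths of lengths $1,\ldots,n_{w_i}-1$ around $w_i$. Hence $\beta_ir$ is dead.

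Suppose $X_i\notin T$. Then no object of the path $\beta_ir$ is in $T$. By Lemma \ref{lem:dead}, it is the product of consecutive arrows $X_i\rightarrow L\rightarrow N$ of a triangle with $L\in T$. The first of these goes around $v_i$. Lemma \ref{lem:triple} gives $X_i=S[03]$ and $v_i=3$. By \eqref{equ:pentagon} we get $Y=[34]\in T$, a contradiction.

Suppose $X_i\in T$. We have $Z_j\notin T$ because $r$ is not dead. By Lemma \ref{lem:triple}, the path $Y\rightarrow X_i\rightarrow Z_j$ is $S[03]\rightarrow[23]\rightarrow S^{-1}[02]$, and $w_i=2$. The next object around $2$ is $[12]\in T$, so $r$ is the trivial path. Therefore $q_j$ occurs in $q_j\varphi_j$. It does not occur in $\beta_j\varphi_i$, whose terms around $v_j$ have length at least $n_{v_j}-1$. So $q_j$ is dead. But $q_j$ starts at $X_j=S[04]\in ST$, again a contradiction.

{\em Step 2: The pair is a boundary.} Write $\varphi_j=\gamma_j\psi_j$. If one of $SY,Z_1,Z_2$ is in $T$, then some $\gamma_j$ is dead, and the pair is the boundary of $\psi_i$. This covers the case where $Y$ lies on an edge of $G$, because then $SY\in T$.

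Otherwise $Y$ lies on a diagonal of a pentagon. By \eqref{equ:pentagon}, one of $Z_1,Z_2$ is in $T$ when $Y$ is $S[02]$, $S^2[02]$, or $[03]$. Three cases remain. For a suitable choice of $v_1$ they are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
  Y & v_1 & X_1 & \text{the path }\gamma_1\,S\alpha_2 & \text{an object on it}\\ \hline
  {[02]} & 2 & S[12] & S^2[23]\rightarrow S[03]\text{ around }3 & [34]\\
  S[03] & 0 & S[04] & S^2[02]\rightarrow S[23]\text{ around }2 & [12]\\
  S^2[03] & 3 & S[23] & S^2[34]\rightarrow[04]\text{ around }4 & [04]
\end{array}
\]
The object in the last column is the penultimate, second, and last object of the path, respectively. So in each case $X_1\in ST$, and $\gamma_1\,S\alpha_2$ is dead.

After subtracting the boundary of $\psi_2$, the pair has the form $(\gamma_1\psi,0)$. By \eqref{equ:cycle} we have $q_1\gamma_1\psi=0$ in $\bT$, hence in $\cT$ since $X_1\in ST$. So neither the trivial path nor $S\alpha_1$ occurs in $\psi$. Let $r$ be a basis element which does occur. If $r$ goes around $v_1$, then it has length at least $2$, so $\gamma_2r=0$ and $(\gamma_1r,0)$ is the boundary of $r$. If $r$ goes around $v_2$, then $\gamma_1r$ is zero or is the dead element $\gamma_1\,S\alpha_2$. Hence $(\gamma_1\psi,0)$ is a boundary.
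\end{proof}

The converse rests on two local conditions.

\begin{Lemma}
\label{lem:local}
Let $T$ be cluster tilting.
\begin{enumerate}
\item Let $Y\rightarrow X\rightarrow Z$ be consecutive arrows of a triangle with $X\in T$ and $Y,Z\notin T$. Then the object after $Z$ on the spiral containing $X\rightarrow Z$ is in $T$. So is the object before $Y$ on the spiral containing $Y\rightarrow X$.
\item Let $Z\rightarrow V\rightarrow V'\rightarrow V''$ be consecutive arrows of a spiral with $Z\in T$. Then $V\in ST$, or one of $V,V',V''$ is in $T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Take $X=X_1$ and $Z=Z_2$, and let $r:Z\rightarrow N$ be the next arrow around $w_1$. Then $\beta_1r$ is dead and $q_2r=0$, so $(0,r)$ satisfies \eqref{equ:cycle}. Proposition \ref{pro:criterion} gives $r=\gamma_2\psi$ in $\bT$. The basis element $r$ does not occur in $\gamma_2\psi$, so $r$ is dead. Lemma \ref{lem:dead} now gives $N\in T$. The second claim follows by passing to $\cT^{\rm op}$, which amounts to reversing the orientation of the surface.

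(ii): Suppose $V\notin ST$. Then $V=SY$ with $Y\notin T$, and we can take $Z=Z_1$. Let $\psi$ be the path $V\rightarrow V'\rightarrow V''$. Then $\gamma_1\psi$ is dead and $\gamma_2\psi=0$. Since $H_3(Y,V'')=0$ and $\psi\neq\omega$, the path $\psi$ is dead. All valencies are at least $4$, so case (i) of Lemma \ref{lem:dead} applies.
\end{proof}

\begin{Proposition}
\label{pro:necessary}
Each basic cluster tilting object $T$ comes from a labelled dissection.
\end{Proposition}

\begin{proof}
Note that $G\neq\emptyset$. By Lemma \ref{lem:local}(ii), marked corners have width $1$ and unmarked corners have width at most $3$.

The triangle of a marked corner gives arrows $X'\rightarrow L\rightarrow X\rightarrow SX'$ with $X,X'\in T$. If $L\notin T$, then Lemma \ref{lem:local}(i), applied to the last two arrows, gives an arrow from $SX'$ to a summand of $T$. This contradicts $\cT(ST,T)=0$. So the triangle is a face, and it has exactly one mark by \eqref{equ:congruence}.

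It remains to show that a face $f$ without marks is a pentagon. Lemma \ref{lem:local}(i) implies:
\begin{itemize}
\item[$(*)$] If both corners of $f$ at the ends of a side have width at least $2$, then both have width exactly $2$.
\end{itemize}

Suppose that $f$ has a corner of width $3$, at a vertex $0$ and with triangles $012$, $023$, $034$. By $(*)$, the edges $12$ and $34$ are in $G$. If $23\in G$, then $f$ is a pentagon. Otherwise let $23x$ be the other triangle on $23$. The corners of $f$ at $2$ and $3$ have width at most $3$, so $2x$ and $3x$ are in $G$. Then $t_f=4$ and $v_f=m_f=0$, contradicting \eqref{equ:congruence}.

Suppose that all corners of $f$ have width at most $2$. If one has width $1$, then $f$ consists of one or two triangles, which again contradicts \eqref{equ:congruence}. So all have width $2$. Walking along a boundary component of $f$, we see that the triangles on consecutive sides have the same opposite vertex $p$. Thus $f$ is the open star of $p$, and no edge of $G$ meets $p$. Let $V$ be the middle object of the path from $T$ to $T$ across a corner of $f$. Then $V\notin T$, and $T\oplus V$ is $2$-rigid by Lemma \ref{lem:rigid}. This is impossible, since $T$ is maximal $2$-rigid.
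\end{proof}

{\it Proof }(of Theorem A from the introduction).
Part (i) was proved after Lemma \ref{lem:rigid}. Part (ii) combines Lemma \ref{lem:count} with Propositions \ref{pro:sufficient} and \ref{pro:necessary}.

(iii): In $\cO_\Lambda$, the higher Auslander--Reiten translation is $\Sigma^2$, and each of its orbits contains a summand of the $2$-rigid object $\Lambda$, see \cite[sec.\ 5]{OT}. In $\cT_\Delta$ there are $\nee$ orbits of $\Sigma^2$. Since $3\nt=\sum_vn_v\geqslant4\nv$, Lemma \ref{lem:count} gives $|T|<\nee$ for each $2$-rigid $T$. So no $2$-rigid object meets every orbit.

(iv): Start with a simplicial triangulation whose valencies are at least $4$, for instance a barycentric subdivision. By Hall's marriage theorem, we can mark one corner at each vertex so that no triangle has two marks.

Consider the boundary of a hexagonal bipyramid with poles $p,q$ and equator $1,\ldots,6$, and remove the triangle $p61$. Divide the resulting disc into the pentagons
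\[
  \{p12,\,p23,\,p34\},\qquad\{q56,\,q61,\,q12\},
\]
and the single triangles $q23$, $q34$, $q45$, $p45$, $p56$, marked at $2$, $3$, $q$, $4$, $5$, respectively. Each interior vertex has one mark and the boundary vertices have none. Replace each unmarked triangle of the surface by a copy of this disc. The result is a simplicial triangulation $\Delta$ with valencies at least $4$, equipped with a dissection.

Finally, any dissection determines a grading for which $h=0$ is a labelling. Give degree $1$ to the marked corners. In each pentagon, give degree $1$ to the corner of $012$ at $2$ and the corner of $034$ at $3$, and degree $-1$ to the corners of $023$ at $2$ and $3$. Give degree $0$ to all other corners. Now apply (ii).
\hfill $\Box$

\section{Proof of Theorem B(i)}
\label{sec:B}

In this section $\operatorname{char}k\neq2$, and $\nu$ denotes the derived Nakayama functor of an algebra of finite global dimension. Call two indecomposable projective modules {\em linked} if there are non-zero morphisms between them in both directions. In particular, each is linked to itself.

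The obstruction to mutation will be a pair of non-isomorphic linked projectives. Oriented cycles in the quivers of higher hereditary algebras were found by Tomonaga \cite{Tom}. The algebra needed here combines the universal extensions of Hille and Perling \cite{HP} with the method used for weighted varieties by Ishii and Ueda \cite{IU} and by Lerner and Oppermann \cite{LO}.

\begin{Lemma}
\label{lem:algebra}
There is a basic algebra $A$ of finite global dimension with $\nu^2\cong[4]$, which has two non-isomorphic linked indecomposable projective modules.
\end{Lemma}

\begin{proof}
Let $X$ be the second Hirzebruch surface, with fibre $F$ and section $C$ satisfying $C^2=-2$. Put $H=C+2F$, so that $K_X=-2H$. By \cite{Orl}, there is a full exceptional sequence
\[
  \sO,\quad\sO(F),\quad L=\sO(C+F),\quad\sO(H).
\]
The cohomology of $\sO(C+aF)$ is that of $\sO(a)\oplus\sO(a-2)$ on $\mathbb{P}^1$. So the only non-zero higher extension group between members of the sequence is $\Ext^1(\sO(F),L)=k$. Let
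\[
  0\rightarrow L\rightarrow V\rightarrow\sO(F)\rightarrow0
\]
be the non-split extension. The long exact sequences show that $E^\emptyset=\sO\oplus V\oplus L\oplus\sO(H)$ is a tilting bundle, and that $\End(V)$ has dimension $2$. The composition $V\rightarrow\sO(F)\rightarrow L\rightarrow V$ is non-zero and nilpotent. Hence $V$ is indecomposable, and there are non-zero morphisms $V\rightarrow L$ and $L\rightarrow V$.

Choose general curves $D_1,\ldots,D_4\in|H|$. They are smooth and rational, any two meet transversally in two points, and no three meet. Let $\pi:\cX\rightarrow X$ be the stack obtained by taking a square root $R_i$ of each $D_i$. Over an affine open set $\operatorname{Spec}B$ on which $D_i$ has equation $f_i$, it is the quotient of
\[
  \operatorname{Spec}B[t_1,\ldots,t_4]/(t_1^2-f_1,\ldots,t_4^2-f_4)
\]
by $\{\pm1\}^4$, and $R_i$ has equation $t_i$. The stack $\cX$ is smooth, proper, and tame. Its canonical bundle is $\omega_\cX=\pi^*\omega_X(R_1+\cdots+R_4)$, so
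\[
  \omega_\cX^2\cong\pi^*\sO(2K_X+4H)\cong\sO_\cX.
\]
By Serre duality \cite{Nir}, the square of the Serre functor of $\mathrm{D}^b(\coh\cX)$ is $[4]$.

For $I\subseteq\{1,2,3,4\}$, put $D_I=\bigcap_{i\in I}D_i$ and $R_I=\bigcap_{i\in I}R_i$. If $E$ is a vector bundle on $D_I$, let $\Phi_IE$ be its pullback along the flat morphism $R_I\rightarrow D_I$, viewed as a sheaf on $\cX$. We claim that
\begin{equation}
\label{equ:root}
  \Ext^*_\cX(\Phi_IE,\Phi_{I'}E')\cong
  \begin{cases}
    \Ext^*_{D_{I'}}(E|_{D_{I'}},E') & \text{if }I\subseteq I',\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}
The functor $\pi_*$ takes invariants and is exact, so it is enough to compute $\pi_*$ of the derived sheaf $\Hom$. Work locally with $E$ trivial, and resolve $\sO_{R_I}$ by the Koszul complex on the $t_i$ with $i\in I$. This gives a complex with terms $(\Phi_{I'}E')(\sum_{i\in K}R_i)$ for $K\subseteq I$. The invariants of such a term are zero if $K$ meets $I'$, and are $E'$ otherwise. The differentials between the non-zero terms are identity maps up to sign. So the complex of invariants is acyclic unless $I\subseteq I'$, in which case it is $E'$ in degree $0$. This proves \eqref{equ:root}.

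On $D_i\cong\mathbb{P}^1$, let $E^{\{i\}}=\sO(a)\oplus\sO(a+1)$ with $a$ so large that $\Ext^1(E^\emptyset|_{D_i},E^{\{i\}})=0$. For $|I|=2$, let $E^I=\sO_{D_I}$. By \eqref{equ:root}, the sheaf
\[
  E=\bigoplus_{|I|\leqslant2}\Phi_IE^I
\]
has no higher self-extensions.

We show that $E$ generates. Each $E^I$ generates $\mathrm{D}^b(\coh D_I)$, so the thick subcategory generated by $E$ contains $\pi^*M\otimes\sO_{R_I}$ for all $I$ and all vector bundles $M$ on $X$. The complex $\bigotimes_{i\in K}(\sO\rightarrow\sO_{R_i})$ then shows that it contains $\pi^*M(-\sum_{i\in K}R_i)$ for all $K$. The line bundles $\sO(-\sum_{i\in K}R_i)$ realise all characters of $\{\pm1\}^4$, so each coherent sheaf on $\cX$ is a quotient of a sum of the sheaves just obtained. Since $\cX$ is smooth, each coherent sheaf is a direct summand, in the derived category, of a truncated resolution by such sums.

Thus $E$ is tilting, and $A=\End(E)$ is derived equivalent to $\cX$. By \eqref{equ:root}, the algebra $A$ is triangular with diagonal blocks $\End(E^I)$. These have finite global dimension, and hence so does $A$. The summands $\pi^*V$ and $\pi^*L$ give the linked projectives.
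\end{proof}

We need two more algebras. The canonical algebra $A'$ of type $(2,2,2,2)$ satisfies $\nu^2\cong[2]$, see \cite{GL}. The path algebra $A''$ of $1\rightarrow2\leftarrow3$ satisfies $\nu^2A''\cong A''[1]$, see \cite{HI1}. Given $d\geqslant4$, write $d=4s+2\varepsilon+\varepsilon'$ with $\varepsilon,\varepsilon'\in\{0,1\}$, and put
\[
  \Lambda_1=A^{\otimes s}\otimes(A')^{\otimes\varepsilon},\qquad
  \Lambda_2=(A'')^{\otimes\varepsilon'},\qquad
  \Lambda=\Lambda_1\otimes\Lambda_2.
\]
Then $\Lambda$ has finite global dimension and $\nu^2\Lambda\cong\Lambda[d]$. An algebra with these two properties is $d$-representation finite with $d$-cluster tilting module $\Lambda\oplus\dual\!\Lambda$, by the case $\ell=2$ of \cite[sec.\ 3.2]{CIM}, see also \cite{HI1}. Define a permutation $\sigma$ of the indecomposable projective $\Lambda$-modules by $\nu^2P\cong(\sigma P)[d]$. It acts only on the tensor factor $\Lambda_2$.

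Recall from \cite[sec.\ 5]{OT} that $\cO_\Lambda$ is the orbit category of
\[
  \add\{\,(\Lambda\oplus\dual\!\Lambda)[dm]\mid m\in\BZ\,\}\subseteq\mathrm{D}^b(\modf\Lambda)
\]
under $\nu[-2d]$, with $\Sigma^d=[d]$, and that $\Lambda$ is cluster tilting in $\cO_\Lambda$.

\begin{Lemma}
\label{lem:conflict}
Each indecomposable object of $\cO_\Lambda$ is uniquely of the form $\Sigma^{dm}P$ with $m\in\{0,1,2\}$ and $P$ indecomposable projective, and $\Sigma^{3d}P\cong\sigma P$. Two indecomposable objects have non-zero $\Ext^d$ if and only if, in some order, they are
\[
  \Sigma^{d(m+1)}P\quad\text{and}\quad\Sigma^{dm}P'
\]
for some $m\in\BZ$ and indecomposable projectives $P,P'$ with $\Hom_\Lambda(P,P')\neq0$.
\end{Lemma}

\begin{proof}
In $\cO_\Lambda$ we have $\nu\cong\Sigma^{2d}$, so $\Sigma^{2d}\Lambda\cong\dual\!\Lambda$ and $\Sigma^{3d}P\cong\sigma P$. The indecomposable objects are the summands of $\Lambda\oplus\Lambda[d]\oplus\dual\!\Lambda$ by \cite[thm.\ 5.2]{OT}. No $\nu P$ is projective, since $\nu^2P$ is not a module. This proves the first claim.

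The orbit of $\Lambda$ under $\nu[-2d]$ consists of the objects $\Lambda[-3jd]$ and $\dual\!\Lambda[-(3j+2)d]$ with $j\in\BZ$. Hence $\cO_\Lambda(P,P')=\Hom_\Lambda(P,P')$ and $\cO_\Lambda(P,\Sigma^dP')=0$. Any two indecomposable objects can be written as $\Sigma^{dm'}P$ and $\Sigma^{dm}P'$ with $|m'-m|\leqslant1$. The vanishing of $\Ext^d$ is symmetric by the Calabi--Yau property, so the second claim follows.
\end{proof}

{\it Proof }(of Theorem B(i)).
For an indecomposable projective $\Lambda_1$-module $x$, let $\mathcal{V}_x$ be the set of objects $\Sigma^{dm}(x\otimes P)$, where $m\in\{0,1,2\}$ and $P$ is an indecomposable projective $\Lambda_2$-module. These sets partition the indecomposable objects of $\cO_\Lambda$. Identify each of them with the set $\mathcal{V}$ of pairs $(m,P)$.

By Lemma \ref{lem:conflict}, the non-vanishing of $\Ext^d$ on $\mathcal{V}_x$ defines a graph on $\mathcal{V}$ which depends only on $\Lambda_2$. If $x$ and $y$ are linked, then the same graph describes $\Ext^d$ between $\mathcal{V}_x$ and $\mathcal{V}_y$. For $\Lambda_2=k$ the graph is a triangle. For $\Lambda_2=A''$ it is the $\Ext^1$-graph of the cluster category of type $A_3$, that is, the crossing graph of the diagonals of a hexagon. In both cases, an independent set has at most $|\Lambda_2|$ elements.

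Let $T$ be a basic $d$-rigid object with $|T|=|\Lambda|=|\Lambda_1|\cdot|\Lambda_2|$, and let $T_x\subseteq\mathcal{V}$ be the set of its summands in $\mathcal{V}_x$. Each $T_x$ is independent, so counting shows that each has exactly $|\Lambda_2|$ elements. If $x$ and $y$ are linked, then $T_x\cup T_y$ is independent, so $T_x=T_y$.

By Lemma \ref{lem:algebra}, the algebra $\Lambda_1$ has a set of $2^s$ pairwise linked indecomposable projectives. Let $\theta(T)$ be the common value of $T_x$ on this set. If $\theta(T)\neq\theta(T')$, then at least $2^s$ summands of $T$ are not summands of $T'$. So $\theta$ is preserved by any exchange of fewer than $2^s$ summands. But $\theta(\Lambda)$ consists of the pairs with $m=0$, while $\theta(\Sigma^d\Lambda)$ consists of those with $m=1$.
\hfill $\Box$

\section{An example}
\label{sec:example}

This section proves Theorem B(ii). Given a dissection, call an edge a {\em leg at $v$} if it is a side of the marked corner at $v$.

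\begin{Lemma}
\label{lem:frozen}
Let $T\in\cT_\Delta$ come from a labelled dissection. Suppose that no edge is a leg at both its end points. Suppose also that in each pentagon, $23$ is not a leg, and $01$ and $04$ are not legs at $0$. Then each indecomposable $V\notin T$ has non-zero $\Ext^2$ with at least two summands of $T$. In particular, $T$ has no mutations.
\end{Lemma}

\begin{proof}
Call the stretch of the spiral of $v$ from the first to the last summand of $T$ the {\em window} of $v$. It contains exactly one object on each edge at $v$, and its two ends lie on the legs at $v$. Let $U$ be in the window. By Lemma \ref{lem:rigid}, the object $SU$ has non-zero $\Ext^2$ with all summands of $T$ in the window at or before $U$. Likewise, $S^{-1}U$ has non-zero $\Ext^2$ with all those at or after $U$.

If $V$ lies on an edge of $G$, then $V=S^{\pm1}U$ with $U\in T$. Use an end point at which the edge is not a leg.

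If $V$ is $S^{\pm1}[02]$ or $S^{\pm1}[03]$, use the window of $0$. It has at least two summands of $T$ before $[02]$, and at least two after $[03]$.

If $V=[02]$, use the window of $2$ and $U=S^{-1}[02]$. By \eqref{equ:pentagon}, this object is preceded by $[23]$, which is not first. If $V=[03]$, use the window of $3$ and $U=S[03]$. It is followed by $[23]$, which is not last.
\end{proof}

Tile the plane by translates of the regular hexagon in Figure \ref{fig:hexagon}, and divide by twice the translation lattice. This gives a simplicial triangulation $\Delta$ of the torus with $12$ vertices, all of valency $6$, and $36$ edges.

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.3]
  \coordinate (O) at (0,0);
  \foreach \i in {1,...,6} \coordinate (P\i) at ({60*(\i-1)}:1);
  \fill[black!12] (O)--(P1)--(P2)--(P3)--(P4)--cycle;
  \draw[thick] (P1)--(P2)--(P3)--(P4)--(P5)--(P6)--cycle;
  \draw[thick] (P4)--(P1) (O)--(P5) (O)--(P6);
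  \draw[dashed] (O)--(P2) (O)--(P3);
  \foreach \i in {1,...,6} \node at ({60*(\i-1)}:1.14) {$\i$};
  \node at (0,0.2) {$0$};
  \fill (0,-0.2) circle (0.035);
  \fill (-0.83,-0.1) circle (0.035);
  \fill (0.83,-0.1) circle (0.035);
\end{tikzpicture}
\caption{A pentagon and three single triangles. The dots show the marked corners.}
\label{fig:hexagon}
\end{figure}

Divide each hexagon into the pentagon $01234$ and the single triangles $045$, $056$, $061$, marked at $4$, $0$, $1$, respectively. Each vertex of the hexagonal tiling is the vertex $1$ or $4$ of exactly one hexagon, so this is a dissection. Equip $\Delta$ with the grading from the proof of Theorem A(iv). By Theorem A, we obtain a higher cluster category $\cT_\Delta$ with $108$ indecomposable objects, and a cluster tilting object $T$ with $28$ summands.

The legs are $04$ and $45$ at $4$, then $05$ and $06$ at $0$, and finally $01$ and $61$ at $1$. The sides $45$, $56$, $61$ are glued to the sides $12$, $23$, $34$ of neighbouring hexagons. So no edge is a leg twice, $23$ is never a leg, and $01$ and $04$ are not legs at $0$. By Lemma \ref{lem:frozen}, the object $T$ has no mutations. This proves Theorem B(ii).

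In the language of \cite{JJ}, let $\Gamma=\End(T)$ and delete any one of the $28$ indecomposable summands of $(\Gamma,0)$. Then $(\Gamma,0)$ is the only basic maximal $\tau_2$-rigid pair which contains the remaining $27$.

\end{document}
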